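\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\set}[1]{\left\{#1\right\}}
\def\Pr{\mbox{{\bf Pr}}}
\def\E{\mbox{{\bf E}}}
\def\whp{{\bf whp}}
\def\cZ{{\cal Z}}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{{\bf A Short Proof of the Threshold for Loose Hamilton Cycles in Random 3-Uniform Hypergraphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frieze showed that if $4\mid n$ and $p\geq \frac{K\log n}{n^2}$, with $K$ a large constant,
then the random hypergraph $H_{n,p;3}$ has a loose Hamilton cycle with probability tending to 1.
We prove this from first principles, for every large even $n$ and with failure probability at most
$$n\,2^{-pn^2/200}.$$
The proof consists of a count of cyclic orders and one application of Jensen's inequality.
\end{abstract}

\section{Introduction}
P\'osa \cite{Po} used rotations of paths to locate the threshold for Hamiltonicity in $G_{n,p}$.
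The corresponding result for loose cycles in 3-uniform hypergraphs is due to Frieze \cite{F}, and it
required much heavier tools: a variant of the theorem of Johansson, Kahn and Vu \cite{JKV}, a theorem of
Janson and Wormald \cite{JW} on rainbow Hamilton cycles, and the contiguity of two models of random
regular graphs \cite{J,MRRW}. His condition $4\mid n$ was later relaxed to $2\mid n$, see \cite{DFLS} and
\cite{Fe}. For the sharp threshold and the hitting time, see \cite{FP} and \cite{LL}.

Today the quickest route to Frieze's theorem is through the {\em spread lemma} of Alweiss, Lovett, Wu and
Zhang \cite{ALWZ} and Frankston, Kahn, Narayanan and Park \cite{FKNP}, or through the stronger theorem of
Park and Pham \cite{PP}. The difficulty then lies in proving those results. We assume none of them,
and we reduce this part of the work to a single inequality, \eqref{key} below.

We regard a 3-uniform hypergraph on $[n]$ as a set of triples. The random hypergraph $H_{n,p;3}$ is formed
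by keeping each triple with probability $p$, independently of the others. Let $n=2m$.
A {\em loose Hamilton cycle}, from now on simply a {\em cycle}, is a set of triples of the form
\begin{equation}\label{cyc}
\set{\set{v_{2i-1},v_{2i},v_{2i+1}}:\ i=1,2,\ldots,m},
\end{equation}
where $v_1,v_2,\ldots,v_n$ is an ordering of $[n]$ and $v_{n+1}=v_1$. Logarithms are natural, and $n$ is
even and sufficiently large throughout. Our result is the following.

\begin{theorem}\label{th1}
For every $p\in[0,1]$,
$$\Pr(H_{n,p;3}\text{ has no loose Hamilton cycle})\leq n\,2^{-pn^2/200}.$$
In particular, if $p\geq \frac{300\log n}{n^2}$ then
$$\lim_{\substack{n\to\infty\\ 2\mid n}}\Pr(H_{n,p;3}\text{ has a loose Hamilton cycle})=1.$$
\end{theorem}
This contains the theorem of \cite{F}, with $K=300$. Only the constant can be lowered, since at
$p=\frac{\log n}{n^2}$ there are isolated vertices \whp.\footnote{We write \whp\ for ``with probability
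tending to 1 as $n\to\infty$''.}

We deduce Theorem \ref{th1} from two statements, both proved in Section \ref{proof}.

The first is a routine count. Let $S$ be the cycle \eqref{cyc} given by a uniformly random ordering of
$[n]$, and put $q=50/n^2$. Then $S$ is {\em spread} in the sense of Talagrand \cite{Tal}:
\begin{theorem}\label{th2}
$\Pr(U\subseteq S)\leq q^{|U|}$ for every set of triples $U$.
\end{theorem}

The second concerns the number of triples that a hypergraph $G$ has to borrow from $S$ in order to
contain a cycle. Let
$$d(G,S)=\min\set{|C\setminus G|:\ C\text{ is a cycle and }C\subseteq G\cup S},$$
and let $D(G)$ be the expectation of $d(G,S)$ over $S$.
\begin{theorem}\label{th3}
If $G$ is any fixed hypergraph on $[n]$ and $W=H_{n,4q;3}$, then
$$\E\, D(G\cup W)\leq \tfrac12 D(G).$$
\end{theorem}

The closest earlier arguments are those of Rao \cite{R1} and of Park and Pham \cite{PP}, and we take an
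idea from each. Rao introduced the quantity $D$, for general spread families, and showed that a random set
shrinks it by a constant factor. Our use of Jensen's inequality corresponds to his use of Shannon's coding
theorem. Park and Pham, refining \cite{ALWZ}, add to $W$ only a minimum {\em fragment} $T$ of $S$, and then
locate $T$ inside a small set determined by $W\cup T$.

Both arguments need substantially more than these ideas. Rao builds a prefix-free code in two cases, the
second of which handles the outcomes where an auxiliary count is unusually large. Other versions use
entropy inequalities \cite{Tao} or a truncated second moment \cite{MNSZ}. The proof in \cite{PP}, and its
refinements and simplifications \cite{B,PV,R2,TV}, separate large fragments from small ones, discard the
large ones, and control the losses as they accumulate over the rounds.

What is new here is the proof of Theorem \ref{th3}. We do not minimise the fragment. We take the first
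available cycle from a list that is fixed {\em before} $W$ is drawn. The set $A$ of triples that this cycle
adds to $G$ can then be read off exactly from $W\cup T$, and a weight of $2^{-|A|}$ cancels the number of
choices for $T$. This deals with fragments of all sizes at once. There are no exceptional outcomes, nothing
is discarded, there are no errors to sum, and no further step is needed to make the probability tend to 1.

\section{Proof of Theorem \ref{th1}}\label{proof}
Assume Theorem \ref{th3} for the moment. Put $t=\lfloor p/(4q)\rfloor$, let $W_1,\ldots,W_t$ be
independent copies of $H_{n,4q;3}$, and let $G_i=W_1\cup\cdots\cup W_i$, with $G_0=\emptyset$.
We have $D(G_0)=n/2$. Conditioning on $G_{i-1}$ and applying Theorem \ref{th3} gives
$\E\,D(G_i)\leq\frac12\E\,D(G_{i-1})$.

The triples of $G_t$ are present independently with probability $1-(1-4q)^t\leq p$, so we may assume that
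$G_t\subseteq H_{n,p;3}$. If $G_t$ has no cycle then $D(G_t)\geq 1$. Hence
$$\Pr(H_{n,p;3}\text{ has no cycle})\leq \E\,D(G_t)\leq \frac n2\,2^{-t}\leq n\,2^{-pn^2/200}.$$
For $p\geq\frac{300\log n}{n^2}$ this is at most $n^{1-\frac32\log 2}\leq n^{-0.03}$, and
Theorem \ref{th1} follows. It remains to prove Theorems \ref{th2} and \ref{th3}.

\medskip\noindent{\bf Proof of Theorem \ref{th2}.}
Let $k=|U|$ and suppose first that $k<m$. The random ordering defines a cyclic order
$v_1\to v_2\to\cdots\to v_n\to v_1$, which is uniform among the $(n-1)!$ possibilities. If $U\subseteq S$,
then each triple of $U$ can be written as $a\to b\to c$ in such a way that we obtain $2k$ distinct arcs of
this cyclic order.

There are at most $6^k$ possible sets of arcs. Each of them splits $[n]$ into $n-2k$ directed paths,
counting single vertices, and so lies in $(n-2k-1)!$ cyclic orders. We have
$N(N-1)\cdots(N-j+1)\geq (N!)^{j/N}\geq (N/e)^j$ for $j\leq N$, and $6e^2<45$. Therefore
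$$\Pr(U\subseteq S)\leq 6^k\,\frac{(n-2k-1)!}{(n-1)!}\leq\left(\frac{6e^2}{(n-1)^2}\right)^k
\leq\left(\frac{45}{n^2}\right)^k\leq q^k.$$
If $k=m$, we omit one triple and get the bound $(45/n^2)^{m-1}$. This is at most $q^m$, because
$n^2\leq(10/9)^m$ for large $n$. If $k>m$, the probability is zero. \hfill$\Box$

\medskip\noindent{\bf Proof of Theorem \ref{th3}.}
Fix a list of all cycles $C$, in non-decreasing order of $|C\setminus G|$. Let $\cZ$ be the family of
hypergraphs $Z$ for which $G\cup Z$ contains a cycle. For $Z\in\cZ$ define
$$A(Z)=C\setminus G,\quad\text{where $C$ is the first cycle on the list with $C\subseteq G\cup Z$}.$$
Note that $A(Z)\subseteq Z$. Take $S$ to be independent of $W$, and put
$$A=A(W\cup S),\qquad T=A\setminus W\subseteq S.$$
Let $C$ be the cycle that defines $A$. Every cycle in $G\cup S$ was a candidate for $C$, and
$C\setminus(G\cup W)=T$. So
\begin{equation}\label{sizes}
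|A|\leq d(G,S)\qquad\text{and}\qquad |T|\geq d(G\cup W,S).
\end{equation}
Also $C\subseteq G\cup W\cup T\subseteq G\cup W\cup S$. Thus $C$ is still the first cycle in
$G\cup W\cup T$, that is,
\begin{equation}\label{same}
A=A(W\cup T).
\end{equation}

By \eqref{same}, every value of the pair $(W\cup T,\,T)$ has the form $(Z,U)$ with $Z\in\cZ$ and
$U\subseteq A(Z)$. A given value $(Z,U)$ can occur only if $W=Z\setminus U$ and $U\subseteq S$. By
independence and Theorem \ref{th2}, its probability is at most
$$\Pr(W=Z\setminus U)\,q^{|U|}=\Pr(W=Z)\left(\frac{1-4q}{4q}\right)^{|U|}q^{|U|}
\leq \Pr(W=Z)\,4^{-|U|}.$$
When it does occur, $A=A(Z)$. Since $A(Z)$ has $2^{|A(Z)|}$ subsets, we obtain
\begin{equation}\label{key}
\E\,2^{2|T|-|A|}\leq\sum_{Z\in\cZ}\Pr(W=Z)\sum_{U\subseteq A(Z)}2^{-|A(Z)|}
=\Pr(W\in\cZ)\leq 1.
\end{equation}
Jensen's inequality now gives $\E(2|T|-|A|)\leq0$, and so, by \eqref{sizes},
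$$\E\,D(G\cup W)\leq\E|T|\leq\tfrac12\E|A|\leq\tfrac12D(G).$$
This proves Theorem \ref{th3}, and with it Theorem \ref{th1}. \hfill$\Box$

\medskip\noindent{\bf Remark.}
The proof of Theorem \ref{th3} uses nothing about cycles except Theorem \ref{th2}. So the same lines prove
the spread lemma in general. Suppose that a family of subsets of a finite set, each of size at most $\ell$,
has a random member $S$ with $\Pr(U\subseteq S)\leq q^{|U|}$ for all $U$. Then a random set that includes
each element independently with probability $p$ contains a member of the family with probability at least
$1-\ell\,2^{-\lfloor p/(4q)\rfloor}$.

\begin{thebibliography}{99}
\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma,
{\em Ann. of Math.} 194 (2021) 795--815.
\bibitem{B} T. Bell, The Park--Pham theorem with optimal convergence rate,
{\em Electron. J. Combin.} 30 (2023) P2.25.
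\bibitem{DFLS} A. Dudek, A. Frieze, P.-S. Loh and S. Speiss, Optimal divisibility conditions for loose
Hamilton cycles in random hypergraphs, {\em Electron. J. Combin.} 19(4) (2012) P44.
\bibitem{Fe} A. Ferber, Closing gaps in problems related to Hamilton cycles in random graphs and
hypergraphs, arXiv:1502.01399.
\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan and J. Park, Thresholds versus fractional
expectation-thresholds, {\em Ann. of Math.} 194 (2021) 475--495.
\bibitem{F} A. Frieze, Loose Hamilton cycles in random 3-uniform hypergraphs, arXiv:1003.5817.
\bibitem{FP} A. Frieze and X. P\'erez-Gim\'enez, The threshold for loose Hamilton cycles in random
hypergraphs, arXiv:2503.05121.
\bibitem{J} S. Janson, Random regular graphs: asymptotic distributions and contiguity,
{\em Combin. Probab. Comput.} 4 (1995) 369--405.
\bibitem{JW} S. Janson and N. Wormald, Rainbow Hamilton cycles in random regular graphs,
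{\em Random Structures Algorithms} 30 (2007) 35--49.
\bibitem{JKV} A. Johansson, J. Kahn and V. Vu, Factors in random graphs,
{\em Random Structures Algorithms} 33 (2008) 1--28.
\bibitem{LL} J. Le\'on and X. Liu, Hitting time for loose Hamilton cycles in the random hypergraph
process, arXiv:2610.29894.
\bibitem{MRRW} M. Molloy, H. Robalewska, R. W. Robinson and N. C. Wormald, 1-factorizations of random
regular graphs, {\em Random Structures Algorithms} 10 (1997) 305--321.
\bibitem{MNSZ} E. Mossel, J. Niles-Weed, N. Sun and I. Zadik, A second moment proof of the spread lemma,
arXiv:2209.11347.
\bibitem{PV} B. Park and J. Vondr\'ak, A simple proof of the non-uniform Kahn--Kalai conjecture,
arXiv:2306.12576.
\bibitem{PP} J. Park and H. T. Pham, A proof of the Kahn--Kalai conjecture,
{\em J. Amer. Math. Soc.} 37 (2024) 235--243.
\bibitem{Po} L. P\'osa, Hamiltonian circuits in random graphs, {\em Discrete Math.} 14 (1976) 359--364.
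\bibitem{R1} A. Rao, Coding for sunflowers, {\em Discrete Analysis} 2020:2.
\bibitem{R2} A. Rao, The story of sunflowers, arXiv:2509.14790.
\bibitem{Tal} M. Talagrand, Are many small sets explicitly small?,
{\em Proceedings of the 42nd ACM Symposium on Theory of Computing} (2010).
\bibitem{Tao} T. Tao, The sunflower lemma via Shannon entropy, blog post, {\em What's new} (2020).
\bibitem{TV} P. Tran and V. Vu, A short proof of Kahn--Kalai conjecture, arXiv:2303.02144.
\end{thebibliography}
\end{document}
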